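\documentclass[prd,10pt,aps,twocolumn,nofootinbib,amssymb,amsmath]{revtex4-1}

\newcommand{\bs}{\boldsymbol}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eq}[1]{(\ref{#1})}

\begin{document}

\title{Coupled phonon--photon spectrum of the vacuum in the magnetic-field-induced superconducting phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a strong magnetic field, charged vector bosons are predicted to condense into a hexagonal vortex lattice. Its acoustic phonon was found to be ``supersoft'', $\omega^2=k_z^2+f k^4$, in a calculation where the photon does not propagate. We derive the spectrum from the complete linearized field equations of $\rho$-meson electrodynamics and of the bosonic electroweak model, and show that the supersoft law fails in the infrared. At any field for which the lattice is a nondegenerate local minimum, exactly two modes are gapless at zero momentum. Their velocities are given exactly by the equation of state and the shear modulus. Near the critical field $B_c$ we find all four light branches in closed form, with a relative error $O(B/B_c-1)$ that is uniform in momentum. The softest branch is $\omega^2=k_z^2+fk^2(k^2+\omega_p^2)$, where $\omega_p$ is the plasma frequency of the condensate.
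\end{abstract}

\maketitle

\section{Introduction}

A charged vector field of mass $m$ and gyromagnetic ratio two is unstable in a magnetic field above $B_c=m^2/e$. Classically, the instability ends in a condensate threaded by a hexagonal lattice of vortices. This happens to the $W$ bosons~\cite{AO,MT,GS}. It was also proposed for the $\rho$ mesons, whose condensate would make the QCD vacuum superconducting along the field~\cite{Ch,CVV12}. The existence of this phase in QCD is disputed~\cite{HY}. In the electroweak model a vortex phase is seen in lattice simulations, and a very light excitation in it was recently interpreted as a phonon~\cite{CGM}.

The phonons of the $\rho$-vortex lattice were studied by Chernodub, Van Doorsselaere and Verschelde~\cite{CVV}. Near $B_c$ they found one acoustic branch,
\begin{equation}
\omega^2=k_z^2+f k^4+\dots,
\label{old}
\end{equation}
where $k=|\bs k|$ is the momentum transverse to the field. They identified the transverse motion as a type-II Nambu--Goldstone mode and related its softness to the melting of the lattice. A similar calculation was later made for pion vortices~\cite{ALM}. In Ref.~\cite{CVV} only the lowest Landau level (LLL) is dynamical, and the neutral fields follow from static equations. This is justified for the massive fields. The photon, however, is gapless, and we will see that the limits $k\to0$ and $B\to B_c$ do not commute.

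Several related results are known. Mixing with photons changes the phonon of the chiral soliton lattice qualitatively~\cite{BK}. The static elastic moduli of flux lattices in superconductors are reviewed in Ref.~\cite{Brandt}, and the zero-temperature waves of a fluid of flux lines were found in Ref.~\cite{GHI}. The closest mathematical work is that of Sigal and Tzaneteas~\cite{ST}, who showed that the Ginzburg--Landau Hessian of an Abrikosov lattice has two gapless bands. Their expansion of the lower band in the condensate amplitude $\epsilon$ has a remainder $O(\epsilon^4k^2)$. For $k\lesssim\epsilon$ this is as large as the whole shear branch found below.

In this paper we keep all fields and all Landau levels. Section~\ref{sec:model} describes the model and shows that every mode obeys $\omega^2=k_z^2+s(\bs k)$. Section~\ref{sec:basis} computes the LLL eigenvalues $\lambda_\pm(\bs k)$, of which $\lambda_-\simeq fk^4$ is the mode~\eq{old}. In Section~\ref{sec:disp} we derive our two results.

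The first is not restricted to $B\simeq B_c$. The lattice carries a shear wave and a compression wave, $s_{T,L}\simeq c_{T,L}^2k^2$, with
\begin{equation}
c_T^2=\frac{\mu}{BH},\qquad c_L^2=c_T^2+\frac{d\ln H}{d\ln B}\leq1 .
\label{exact}
\end{equation}
Here $\cE(B)$ is the energy density, $H=d\cE/dB$, and $\mu$ is the shear modulus. Thus a lattice with positive shear and compression moduli has no supersoft mode.

The second is the complete light spectrum for small $\epsilon^2=B/B_c-1$:
\begin{subequations}
\label{main}
\begin{align}
s_T&=\Bigl(1+\frac{\omega_p^2}{k^2}\Bigr)\lambda_-(\bs k),\\
s_{L,U}&=\tfrac12\Bigl[S\mp\sqrt{S^2-4k^2\lambda_+(\bs k)}\,\Bigr],\\
s_P&=k^2+\omega_p^2,
\end{align}
\end{subequations}
where $S=k^2+\omega_p^2+\lambda_+(\bs k)$ and $\omega_p$ is given in Eq.~\eq{plasma}. Each formula has a relative error $O(\epsilon^2)$, uniformly in $\bs k$ and in particular for any ratio $k/\omega_p$. The last section contains our conclusions.

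\section{Model, fluctuations and ground state}
\label{sec:model}

\subsection{Model}

We use an $SU(2)\times U(1)$ gauge field $\cA$ and a scalar doublet $\Phi$, regarded as a real four-component vector:
\begin{equation}
\mathcal L=-\tfrac14\cF_{\mu\nu}\cdot\cF^{\mu\nu}+\tfrac12D_\mu\Phi\cdot D^\mu\Phi-V .
\label{L}
\end{equation}
Here $V=m_H^2(\Phi^2-v^2)^2/8v^2$ and $D_\mu\Phi=(\partial_\mu+\cA_\mu)\Phi$, with the couplings absorbed in the generators. In the unitary gauge there is a charged vector $\rho$ of mass $m=gv/2$, a neutral vector $Z$ of mass $m_0=m/\cos\theta$, a scalar $h$, and the photon $A$ with $e=g\sin\theta$. For static fields in the $(x,y)$ plane the energy density is
\begin{align}
&|D_x\rho_y-D_y\rho_x|^2+\tfrac12\bigl(\curl\cA^3-2g\operatorname{Im}\bar\rho_x\rho_y\bigr)^2\nonumber\\
&+\tfrac12(\curl Y)^2+\tfrac12(\nabla h)^2+V\nonumber\\
&+(1+h/v)^2\bigl(m^2|\rho_i|^2+\tfrac12m_0^2Z_i^2\bigr),
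\label{E}
\end{align}
where $\cA^3=A\sin\theta+Z\cos\theta$, $Y=A\cos\theta-Z\sin\theta$ and $D_i\rho=(\partial_i-ig\cA^3_i)\rho$.

With $\rho=W$ this is the bosonic electroweak model, and we assume $m_H>m_0$. The constraint $\Phi^2=v^2$, which we denote by $m_H=\infty$, gives exactly the $\rho$-meson electrodynamics~\cite{DSGS} used in Ref.~\cite{CVV}. In that case $g=g_s$, the neutral meson is $\rho^{(0)}=-Z/\cos\theta$, and the gauge potential of Ref.~\cite{CVV} is $Y/\cos\theta$. The arguments below cover both models.

We work at the classical level. Brackets denote the average over the plane, and the mean field $B=\av{\curl A}>0$ is fixed. The couplings are held fixed in all error estimates, where we set $m=1$.

\subsection{Fluctuation operator}

Take a static, $z$-independent solution with $\cA_t=\cA_z=0$ that is periodic up to gauge transformations. Split a fluctuation into $\xi=(\delta\cA_x,\delta\cA_y,\delta\Phi)$ and $a_{t,z}=\delta\cA_{t,z}$, and put $\|\xi\|^2=\av{|\xi|^2}$. Let $\frac12\av{\xi,\cM\xi}$ be the second-order change of the static energy. A gauge transformation produces $\xi=\Gamma\chi\equiv(D_i\chi,-\chi\Phi)$, and $\cM\Gamma=0$. The quadratic Lagrangian is
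\begin{align}
2\mathcal L_2={}&\|\partial_t\xi-\Gamma a_t\|^2-\|\partial_z\xi-\Gamma a_z\|^2\nonumber\\
&+\|\partial_ta_z-\partial_za_t\|^2-\av{\xi,\cM\xi}.
\end{align}

Write $\xi=\xi'+\Gamma\chi$ with $\Gamma^\dagger\xi'=0$. The field $\xi'$ decouples and obeys $(\partial_t^2-\partial_z^2+\cM)\xi'=0$. We call its modes \emph{in-plane modes}.

The rest of $\mathcal L_2$ describes a Proca field $a_\alpha-\partial_\alpha\chi$ in the $(t,z)$ plane with squared mass $\Gamma^\dagger\Gamma$. This operator is strictly positive in the presence of a charged condensate. A two-dimensional Proca field has one polarization, so each eigenvalue of $\Gamma^\dagger\Gamma$ gives one \emph{plasma mode}.

Since $\Gamma\Gamma^\dagger$ has the same eigenvalues on the range of $\Gamma$, the entire physical spectrum, with multiplicities, is
\begin{equation}
\omega^2=k_z^2+s,\qquad s\in\operatorname{spec}\cK,\qquad \cK=\cM+\Gamma\Gamma^\dagger .
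\label{K}
\end{equation}
The operator $\cK$ is real and self-adjoint, with principal part $-\nabla^2$. Its restriction $\cK(\bs k)$ to Bloch waves therefore has a discrete spectrum that is even in $\bs k$.

\subsection{Ground state near the critical field}

Let $\bs G$ run over the reciprocal lattice. In the homogeneous state, $\cK(\bs k)$ has the photon eigenvalues $|\bs k+\bs G|^2$ (twice), the same values shifted by $m_0^2$ or $m_H^2$, and the Landau levels $m^2+(2N+1+2\sigma)eB$ with $N\geq0$ and $\sigma=0,\pm1$. The level that vanishes at $B_c$ is
\begin{equation}
(\rho_x,\rho_y)=\frac{(1,i)}{\sqrt2}\,\psi,\qquad (D_x+iD_y)\psi=0 .
\end{equation}

Let $\psi=O(\epsilon)$ and $n=|\psi|^2$. The induced neutral fields are $O(\epsilon^2)$ and the other charged components are $O(\epsilon^3)$. The first term of Eq.~\eq{E} is then $O(\epsilon^6)$. With $b=\curl A-B$ and $b_Z=\curl Z$, the mean energy to order $\epsilon^4$ is the average of
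\begin{align}
&\tfrac12B^2-\epsilon^2m^2n+\tfrac12g^2n^2+\tfrac12b^2-e\,bn\nonumber\\
&+\tfrac12b_Z^2+\tfrac12m_0^2Z_i^2-g\cos\theta\,b_Zn\nonumber\\
&+\tfrac12(\nabla h)^2+\tfrac12m_H^2h^2+gm\,hn .
\end{align}
Minimizing over $Z$, $h$ and $b$, with $\av b=0$, gives the known functional~\cite{MT,CVV12}
\begin{align}
\cE&=\tfrac12B^2-\epsilon^2m^2\av n+\tfrac12e^2\av n^2+\tfrac12\av{n\,Un},
\label{E4}\\
U(q)&=g^2m^2\Bigl(\frac1{q^2+m_0^2}-\frac1{q^2+m_H^2}\Bigr),
\end{align}
where $U$ acts in momentum space.

With one flux quantum per cell, $\psi=\sqrt{\bar n}\,\psi_0$, where $\av{|\psi_0|^2}=1$. The Fourier coefficients of $|\psi_0|^2$ have modulus $e^{-\ell^2G^2/4}$, with $\ell^2=1/eB$. We define
\begin{gather}
w(\bs q)=U(q)\,e^{-x},\qquad x=\ell^2q^2/2,\nonumber\\
\Sigma=\sum_{\bs G}w(\bs G),\qquad \Sigma_2=\sum_{\bs G}(x^2w')'\big|_{\bs q=\bs G},
\label{sums}
\end{gather}
where the primes denote $d/dx$. The minimum of Eq.~\eq{E4} is at
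\begin{equation}
\bar n=\frac{\epsilon^2m^2}{e^2+\Sigma},\qquad
\cE=\frac{B^2}2-\frac{\epsilon^4m^4}{2(e^2+\Sigma)}+O(\epsilon^6).
\label{eos}
\end{equation}

We will need the fact that this is the start of a convergent expansion. Measure lengths in units of $\ell$ and impose the background gauge of the homogeneous state. Restrict to inversion-symmetric fields, which removes the constant photon modes. The field equations are then elliptic, their nonlinearity is analytic on the Sobolev space $H^2$ of the cell, and the only zero mode at $B_c$ is $\psi_0$.

The implicit function theorem eliminates all other components. It leaves an energy that is analytic in the squared amplitude of $\psi_0$, in $B$ and in the shape of the cell, and that begins with Eq.~\eq{E4}. Since $e^2+\Sigma>0$, there is a small nonzero solution, unique up to a phase and analytic in $\epsilon$ and in the shape (see Ref.~\cite{GS} for the electroweak case). The change $\epsilon\to-\epsilon$ is a global gauge rotation by $\pi$. From now on the cell is hexagonal, and uniqueness gives the solution sixfold symmetry.

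The shear modulus is defined by $\delta\cE=\mu\,e_{ij}e_{ij}$ for a small traceless strain $e_{ij}$ at fixed $B$. A shear with principal stretches $e^{\pm\eta}$ sends $x$ to $x(\cosh2\eta-\sinh2\eta\cos2\vartheta)$, where $\vartheta$ is the polar angle of $\bs G$. Summing over each shell gives $\delta\Sigma=\eta^2\Sigma_2$, so that $2\mu\eta^2=\frac12\bar n^2\eta^2\Sigma_2$. Up to relative errors $O(\epsilon^2)$ we thus have
\begin{equation}
\mu=\frac{\bar n^2\Sigma_2}4,\qquad H=B,\qquad \frac{dH}{dB}=\frac{\Sigma}{e^2+\Sigma}.
\label{moduli}
\end{equation}

\section{Crystal wavefunctions}
\label{sec:basis}

\subsection{Nonzero quasimomentum}

Fix $\bs k\neq0$ and let $\epsilon\to0$. Only the two LLL eigenvalues of $\cK(\bs k)$ tend to zero. Second-order perturbation theory for them amounts to eliminating the other fields statically, because those fields carry only a fraction $O(\epsilon^2)$ of the norm. We may therefore expand Eq.~\eq{E4} with the kinetic term $\av{|\partial_t\psi|^2}$, following Refs.~\cite{RL,CVV}.

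The LLL projection of $e^{i\bs q\cdot\bs x}$ is $e^{-\ell^2q^2/4}T_{\bs q}$. The magnetic translations obey $T_{\bs q}T_{\bs p}=e^{i\ell^2\bs q\times\bs p/2}T_{\bs q+\bs p}$, and $T_{\bs G}\psi_0=\pm\psi_0$. Put $\delta\psi=c_+T_{\bs k}\psi_0+c_-T_{-\bs k}\psi_0$ and $\varphi=\ell^2\bs k\times\bs G$. The linear change of the density at wave vector $\bs k+\bs G$ is
\begin{equation}
\pm\sqrt{\bar n}\,e^{-\ell^2|\bs k+\bs G|^2/4}\bigl(c_+e^{i\varphi/2}+\bar c_-e^{-i\varphi/2}\bigr).
\end{equation}
The quadratic change $|\delta\psi|^2$ couples to the potential $-\epsilon^2m^2+e^2\bar n+Un$. By Eq.~\eq{eos}, its expectation value in $T_{\pm\bs k}\psi_0$ is $-\bar n\sum w(\bs G)(1-\cos\varphi)$.

The second-order energy is therefore a Hermitian form in $(c_+,\bar c_-)$ with eigenvalues
\begin{align}
\lambda_\pm(\bs k)&=\bar n\,(P\pm|Q|),\label{lam}\\
P&=\sum_{\bs G}\bigl[w(\bs k+\bs G)-w(\bs G)(1-\cos\varphi)\bigr],\nonumber\\
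Q&=\sum_{\bs G}w(\bs k+\bs G)\,e^{i\varphi}.\nonumber
\end{align}
The two lowest eigenvalues of $\cK(\bs k)$ are $\lambda_\pm+O(\epsilon^4)$. The error is uniform for $k\geq k_0$, for any fixed $k_0>0$.

At small $k$ we have $\lambda_+=2\bar n\Sigma+O(\epsilon^2k^2)$. Sixfold symmetry gives $\operatorname{Im}Q=O(k^4)$, so that $|Q|-\operatorname{Re}Q=O(k^8)$, while
\begin{equation}
P-\operatorname{Re}Q=\sum_{\bs G}(1-\cos\varphi)\bigl[w(\bs k+\bs G)-w(\bs G)\bigr].
\end{equation}
The leading term of this sum is $\frac14\sum\varphi^2(\bs k\cdot\nabla)^2w$. On each shell, $(\bs k\times\bs G)^2$ averages to $k^2G^2/2$ and $(\bs k\times\bs G)^2(\bs k\cdot\bs G)^2$ to $k^4G^4/8$. Hence
\begin{equation}
\lambda_-=fk^4+O(\epsilon^2k^6),\qquad f=\tfrac18\bar n\,\ell^4\Sigma_2 .
\label{f}
\end{equation}
The Appendix shows that $\Sigma_2>0$ and that $\lambda_-\geq\mathrm{const}\cdot\epsilon^2k^4>0$ in the whole Brillouin zone for $\bs k\neq0$.

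\subsection{Zero quasimomentum}

At $\bs k=0$ four eigenvalues tend to zero with $\epsilon$. Two are exactly zero and belong to the translations
\begin{equation}
t_j=(\cF_{ji},D_j\Phi),\qquad j=x,y,
\label{t}
\end{equation}
for which the field equations give $\cM t_j=0$ and $\Gamma^\dagger t_j=0$. The third belongs to the uniform oscillation of the amplitude. By Eq.~\eq{E4} it equals $2\epsilon^2m^2+O(\epsilon^4)$.

The fourth is a plasma mode. For a constant electromagnetic gauge parameter $\chi=1$ one has $\|\Gamma\chi\|^2=2e^2\av{|\rho_i|^2}$. Its mixing with the charged gauge parameters is proportional to $D_i\rho_i=O(\epsilon^3)$, and its mixing with the other neutral ones is $O(\epsilon^2)$. The eigenvalue is therefore $\omega_p^2+O(\epsilon^4)$, where
\begin{equation}
\omega_p^2=2e^2\bar n .
\label{plasma}
\end{equation}
Note that $\omega_p^2+\lambda_+(0)=2\epsilon^2m^2$.

\section{Dispersion relations}
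\label{sec:disp}

\subsection{Acoustic modes at arbitrary field}

In this subsection $\epsilon$ need not be small. We consider any solution with sixfold symmetry that is a nondegenerate local minimum on its cell. This means that $\cK(0)\geq0$ and that its kernel is spanned by $t_x$ and $t_y$. We have just verified this near $B_c$. By the implicit function theorem the solution persists when the cell is slightly deformed at fixed flux, which defines $\cE(B)$, $H$ and $\mu$.

Exactly two eigenvalues of $\cK(\bs k)$ vanish as $k\to0$. We find them by the method of long waves~\cite{BH}. Carry the fields along the map $\bs x\mapsto\bs x+\bs u(\bs x)$. The energy per undeformed area becomes
\begin{equation}
\frac{\cF^2}{2J}+\frac J2\,\gamma^{ij}D_i\Phi\cdot D_j\Phi+JV,
\label{strain}
\end{equation}
where $\cF=\cF_{xy}$, $J=\det(1+\partial u)$, and $\gamma^{ij}$ is the inverse of the metric $(\delta_{ia}+\partial_iu_a)(\delta_{ja}+\partial_ju_a)$.

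Consider first a uniform dilatation. Since the background is stationary, the derivative of $J\cE(B/J)$ at $J=1$ can be taken in Eq.~\eq{strain} with frozen fields. This gives $\cE-BH=\av{V-\cF^2/2}$, that is, $BH=\av{\cF^2+\frac12D_i\Phi\cdot D_i\Phi}$. By sixfold symmetry,
\begin{equation}
\av{t_i,t_j}=\av{\cF^2\delta_{ij}+D_i\Phi\cdot D_j\Phi}=BH\,\delta_{ij}.
\label{inertia}
\end{equation}
Thus $BH$ is the inertial mass density of the lattice.

Now add a fluctuation $\zeta$ before applying the map. The first-order change of the fields is $\xi=\zeta-u_jt_j$, up to a gauge transformation. At a stationary point the second variation depends only on this first-order change. Hence $\frac12\av{\xi,\cM\xi}$ equals the second-order part of Eq.~\eq{strain}. It is a quadratic form in $\zeta$ and $\partial_iu_j$ with periodic coefficients, and it does not contain $\bs u$ itself.

Take $\bs u=\bs d\,e^{i\bs k\cdot\bs x}$, with $\zeta$ orthogonal to the vectors $t_je^{i\bs k\cdot\bs x}$. On such $\zeta$ the operator $\cK(\bs k)$ has a gap for small $k$. Second-order perturbation theory in $\bs k$ then amounts to minimizing over $\zeta$, and the minimizer is $O(k)$. The term $\Gamma\Gamma^\dagger$ drops out, because the gauge part of $\zeta$ can make $\Gamma^\dagger\xi$ vanish without changing $\av{\xi,\cM\xi}$.

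To order $k^2$, the variation of $e^{i\bs k\cdot\bs x}$ across a cell is negligible. The minimization is then the same as the relaxation of the lattice under the uniform deformation $\partial_iu_j=k_id_j$. For this deformation $J=1+\bs k\cdot\bs d$ and $e_{ij}e_{ij}=k^2d^2/2$. The second-order part of $J\cE(B/J)+\mu e_{ij}e_{ij}$ is
\begin{equation}
\tfrac12B^2\frac{dH}{dB}(\bs k\cdot\bs d)^2+\tfrac12\mu k^2d^2 .
\end{equation}
Dividing by $\frac12BHd^2$ for $\bs d\perp\bs k$ and for $\bs d\parallel\bs k$ gives
\begin{equation}
s_{T,L}=c_{T,L}^2k^2+O(k^3)
\label{sound}
\end{equation}
with the velocities~\eq{exact}.

Finally, take $\bs k$ and $\bs d$ along $x$ and set $\zeta=0$. Equation~\eq{strain} gives the stiffness $\av{\cF^2+|D_x\Phi|^2}k^2=BHk^2$. Relaxing $\zeta$ can only lower it, which proves $c_L\leq1$. At $\mu=0$ the two modes reduce to the Alfv\'en and magnetosonic waves of Ref.~\cite{GHI}.

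Near $B_c$, Eqs.~\eq{moduli}, \eq{f} and \eq{plasma} give
\begin{equation}
c_T^2=f\omega_p^2,\qquad c_L^2=\frac{\Sigma}{e^2+\Sigma},
\label{speeds}
\end{equation}
with relative errors $O(\epsilon^2)$.

\subsection{Uniform spectrum near the critical field}

The precise statement of our second result is as follows.

\emph{For sufficiently small $\epsilon$, the two lowest eigenvalues of $\cK(\bs k)$ are given by $s_T$ and $s_L$ of Eq.~\eq{main} throughout the Brillouin zone. For $k^2\leq m^2/2$ the next two are given by $s_P$ and $s_U$. Each formula holds up to a factor $1+O(\epsilon^2)$, with a constant independent of $\bs k$. All other eigenvalues exceed $m^2/3$.}

The last sentence follows from the spectrum of the homogeneous state, since $|\bs k+\bs G|^2>1.8\,eB$ in the zone for $\bs G\neq0$. For $k\geq k_0$ the rest follows from Section~\ref{sec:basis}. There the two lowest eigenvalues are $\lambda_\pm+O(\epsilon^4)$, with $\lambda_\pm$ of order $\epsilon^2$, and the two photon eigenvalues are $k^2+O(\epsilon^2)$.

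It remains to treat $k\leq k_0$, with $k_0$ small but independent of $\epsilon$. The individual eigenvalues are not analytic at $k=\epsilon=0$. Their symmetric functions are, and we show that the two limits computed above determine them.

The operator $\cK$ is analytic in $(\bs k,\epsilon)$, and its four light eigenvalues are separated from the rest by a gap of order one. Their characteristic polynomial therefore has analytic coefficients~\cite{Kato}, which are even in $\bs k$ and in $\epsilon$. One root, $s_P$, is the lowest eigenvalue of $\Gamma^\dagger\Gamma$. This eigenvalue is simple and isolated, so it is itself analytic and even. It equals $k^2$ at $\epsilon=0$ and $\omega_p^2+O(\epsilon^4)$ at $k=0$. Hence
\begin{equation}
s_P=k^2+\omega_p^2+O(\epsilon^2k^2+\epsilon^4),
\end{equation}
as claimed.

Dividing the polynomial by $s-s_P$ leaves the cubic $p(s)=s^3-\sigma_1s^2+\sigma_2s-\sigma_3$ for the in-plane modes. Its coefficients are again analytic and even. We claim that
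\begin{subequations}
\label{sigma}
\begin{align}
\sigma_1&=k^2+2\epsilon^2m^2+O(\epsilon^2k^2+\epsilon^4),\\
\sigma_2&=k^2(\lambda_++\lambda_-)+O(\epsilon^4k^2),\\
\sigma_3&=(k^2+\omega_p^2)\lambda_+\lambda_-+O(\epsilon^6k^6+\epsilon^8k^4).
\end{align}
\end{subequations}

The first line follows from the values of $\sigma_1$ at $\epsilon=0$ and at $k=0$.

For the second line, the difference $\sigma_2-k^2(\lambda_++\lambda_-)$ is analytic. At each fixed $\bs k\neq0$ the roots are $\lambda_\pm+O(\epsilon^4)$ and $k^2+O(\epsilon^2)$, so its Taylor series is divisible by $\epsilon^4$. At each fixed $\epsilon$ it is $O(k^2)$, by Eq.~\eq{sound}.

For the third line, let $\Delta=\sigma_3-(k^2+\omega_p^2)\lambda_+\lambda_-$. The same limit at fixed $\bs k$ shows that $\Delta$ is divisible by $\epsilon^6$. By Eqs.~\eq{sound} and \eq{f}, its expansion in $\bs k$ starts with
\begin{equation}
k^4\Bigl\{\bigl[2\epsilon^2m^2+O(\epsilon^4)\bigr]c_L^2c_T^2-\omega_p^2\lambda_+(0)f\Bigr\}.
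\end{equation}
Equations~\eq{speeds} and \eq{eos} give $2\epsilon^2m^2c_L^2=\lambda_+(0)$ and $c_T^2=f\omega_p^2$ to leading order. The $\epsilon^6k^4$ terms therefore cancel. Every remaining term of $\Delta$ is $O(\epsilon^8k^4)$ or $O(\epsilon^6k^6)$, which proves Eq.~\eq{sigma}.

Let $s_T^0$, $s_L^0$ and $s_U^0$ denote the expressions~\eq{main}. They satisfy $s_L^0+s_U^0=S$, $s_L^0s_U^0=k^2\lambda_+$ and $s_T^0=O(\epsilon^2k^2(k^2+\epsilon^2))$. Their symmetric functions
\begin{equation}
S+s_T^0,\qquad k^2\lambda_++Ss_T^0,\qquad k^2\lambda_+s_T^0
\end{equation}
thus obey the same three estimates~\eq{sigma}. These functions are of order $k^2+\epsilon^2$, $\epsilon^2k^2$ and $\epsilon^4k^4(k^2+\epsilon^2)$, respectively, so each error is of relative size $O(\epsilon^2)$. For $s>0$ it follows that
\begin{equation}
\Bigl|p(s)-\prod_j(s-s_j^0)\Bigr|\leq C\epsilon^2\prod_j(s+s_j^0).
\label{poly}
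\end{equation}

The three numbers $s_j^0$ are uniformly separated in ratio. Indeed, $s_T^0/s_L^0=O((k^2+\epsilon^2)^2)$ is small, and
\begin{equation}
\frac{4s_L^0s_U^0}{(s_L^0+s_U^0)^2}=\frac{4k^2\lambda_+}{S^2}\leq\frac{\lambda_+}{\lambda_++\omega_p^2}
\end{equation}
stays below one, because $\lambda_+$ and $\omega_p^2$ are both of order $\epsilon^2$. By Eq.~\eq{poly}, $p$ then changes sign between $s_j^0(1-C'\epsilon^2)$ and $s_j^0(1+C'\epsilon^2)$ for a fixed constant $C'$ and each $j$. This completes the derivation. In particular, all frequencies are real, so the lattice has no exponentially growing mode.

\subsection{Low-energy spectrum}

For $k\ll m$ the shear branch is
\begin{equation}
\omega^2=k_z^2+fk^2(k^2+\omega_p^2).
\label{shear}
\end{equation}
The supersoft law~\eq{old} holds only in the window $\omega_p\ll k\ll m$. It extends to $k=0$ if one formally sets $e=0$ at fixed $eB$, which corresponds to a nondynamical photon.

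The new factor has a simple meaning. An oscillating phase $\phi$ of the condensate carries charge, and its kinetic energy is $\bar n(\partial_t\phi-eA_t)^2+\frac12(\nabla A_t)^2$. Eliminating $A_t$ reduces the inertia by $k^2/(k^2+\omega_p^2)$.

The branches $s_L$ and $s_U$ mix the optical phonon with the photon polarized in the plane. For $k\gg\epsilon m$ they approach $\lambda_+$ and $k^2$. For $k\ll\epsilon m$ the lower one is the compression wave and the upper one has the gap $\sqrt2\,\epsilon m$. The other photon polarization acquires the gap $\omega_p$.

\begin{table}[t]
\caption{Parameters of the spectrum to leading order in $\epsilon$. The $\rho$ column uses $g=5.88$, $e^2=4\pi/137$ and $m_H=\infty$. The $W$ column uses $m=80.4$, $m_0=91.2$ and $m_H=125$ GeV.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & $\rho$ lattice & $W$ lattice\\ \hline
$e^2/g^2$ & 0.00265 & 0.2228\\
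$\Sigma/g^2$ & 1.0167 & 0.3657\\
$\Sigma_2/g^2$ & 0.2336 & 0.0396\\
$\omega_p/(\epsilon m)$ & 0.0721 & 0.870\\
$fm^2/\epsilon^2$ & 0.0286 & 0.0084\\
$c_T/\epsilon^2$ & 0.0122 & 0.080\\
$c_L$ & 0.9987 & 0.788
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} follows from the sums~\eq{sums}. It is enough to keep $\bs G=0$ and the first three shells, each of six vectors, with $x=(2\pi/\sqrt3)\{1,3,4\}$. For the $\rho$ lattice at $B=1.01B_c$ we get $\omega_p\simeq5.6$ MeV and $c_T\simeq1.2\times10^{-4}$.

Reference~\cite{CVV} quotes $0.455$ in place of our coefficient $0.0286$. Its Bloch state $e^{i\bs k\cdot\bs x}\rho(\bs x+2\tilde{\bs k}/eB)$, with $\tilde k_i=\epsilon_{ij}k_j$, gains the phase $e^{2i\bs k\cdot\bs a}$ relative to the ground state under a lattice translation $\bs a$. The wave vector is thus twice the label used there, and $0.455/2^4=0.028$ agrees with our value.

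Equation~\eq{shear} gives the density of states of the shear branch per unit volume,
\begin{align}
N(\omega)&=\frac{\omega}{4\pi^2}\int_{-\omega}^{\omega}\frac{dk_z}{\sqrt{c_T^4+4f(\omega^2-k_z^2)}}\nonumber\\
&=\frac{\omega}{4\pi^2\sqrt f}\arctan\frac{\omega}{\omega_*},\qquad \omega_*=\frac{c_T\omega_p}2 .
\end{align}
The harmonic heat capacity $C\propto T^2$ implied by Eq.~\eq{old} therefore holds only for $T\gg\omega_*$. At lower temperatures it turns into the Debye law
\begin{equation}
C=\frac{2\pi^2}{15}\Bigl(\frac1{c_T^2}+\frac1{c_L^2}\Bigr)T^3 .
\end{equation}

Finally, $s\geq0$ implies $|k_z|\leq\omega$ for every wave. This classical state therefore has no hyperbolic isofrequency surface of the kind proposed in Ref.~\cite{Smol}.

\section{Conclusions}

With a dynamical photon, the vortex lattice of charged vector bosons has two acoustic modes, and near $B_c$ both are linear in momentum in every direction. Their transverse velocities are given by Eq.~\eq{exact} at any field where the lattice is a nondegenerate local minimum. Near $B_c$, Eq.~\eq{main} gives the whole light spectrum with a uniform relative error. The supersoft phonon of Ref.~\cite{CVV} is the intermediate-momentum part of one of its four branches, so arguments for melting that extend the quadratic law to $k\to0$ need to be revisited.

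These results concern small oscillations in the classical theory. They do not decide whether QCD has a superconducting phase, or whether fluctuations at short wavelengths melt the lattice. The electroweak simulations of Ref.~\cite{CGM} show large quantum corrections, and we have not attempted a quantitative comparison. The momentum dependence of the light modes would provide a direct test of their interpretation as phonons.

\appendix
\section{Positivity of the lower LLL eigenvalue}

Rescale momenta by $\ell/\sqrt{2\pi}$. The reciprocal lattice becomes the hexagonal lattice $\Lambda$ of unit cell area, whose shortest vectors have $a^2=2/\sqrt3$. Then $x=\pi q^2$ and $\varphi=2\pi\bs k\times\bs G$. Writing $U$ as a Laplace integral gives
\begin{equation}
w=\int_1^\infty e^{-tx}\,\nu(t)\,dt,
\end{equation}
where $\nu(t)\propto e^{-(t-1)\ell^2m_0^2/2}-e^{-(t-1)\ell^2m_H^2/2}$ is positive for $t>1$.

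For $g_t=e^{-tx}$ one has $(x^2g_t')'=tx(tx-2)e^{-tx}$. This is positive on every nonzero shell, since $tx\geq2\pi/\sqrt3>2$. Hence $\Sigma_2>0$, and $\lambda_-\geq fk^4/2$ near the center of the zone.

For the rest of the zone we use the following theorem~\cite{OAI}. For every $t>0$ there is a real radial Schwartz function $r$ on the plane with $r\leq g_t$ and $\hat r\geq0$, such that $r=g_t$ on $\Lambda\setminus\{0\}$ and $\hat r=0$ at the nonzero points of the dual lattice. Here $\hat r$ is the Fourier transform with kernel $e^{-2\pi i\bs q\cdot\bs y}$. Such functions were applied to LLL energies in Refs.~\cite{DS,Cheng}. Our results for $k\leq k_0$ do not depend on this theorem.

Let $F[w]=P-|Q|$, as in Eq.~\eq{lam}. Since $P$ and $Q$ are linear in $w$, we have $F[w_1+w_2]\geq F[w_1]+F[w_2]$ and $F[w]\geq\int F[g_t]\,\nu\,dt$. If a nonnegative function vanishes on $\Lambda\setminus\{0\}$, the term with $1-\cos\varphi$ drops out of $P$, and its $F$ is nonnegative by the triangle inequality. This applies to $g_t-r$. It also applies to $\hat r$, because the dual lattice is a rotated copy of $\Lambda$.

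Poisson summation gives
\begin{equation}
\sum_{\bs G}r(\bs G+\bs p)e^{2\pi i\bs q\times\bs G}=\sum_{\bs G}\hat r(\bs G+\bs q)e^{2\pi i\bs p\times(\bs G+\bs q)} .
\end{equation}
Taking $\bs p,\bs q\in\{0,\bs k\}$ shows that $P$ and $Q$ are unchanged by $r\to\hat r$. Therefore $F[g_t]\geq F[g_t-r]+F[\hat r]\geq0$.

To get strict positivity, fix $\bs k\neq0$ in the zone, so that $k\leq a/\sqrt3$. Choose a shortest vector $\bs G_1$ at an angle between $30^\circ$ and $60^\circ$ to $-\bs k$. Then $k\leq|\bs k+\bs G_1|<a$ and $0<|\bs k\times\bs G_1|<1$, so that $e^{i\varphi_1}\neq1$. Separating the terms $\bs G=0$ and $\bs G=\bs G_1$ in the triangle inequality for $Q$, we obtain
\begin{equation}
F[g_t]\geq\bigl(2-|1+e^{i\varphi_1}|\bigr)e^{-\pi t|\bs k+\bs G_1|^2}-O(e^{-\pi ta^2}).
\end{equation}
The right-hand side is positive for large $t$, and hence $F[w]>0$. Continuity on the compact zone, together with $\Sigma_2>0$, gives $\lambda_-\geq\mathrm{const}\cdot\epsilon^2k^4$.

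\end{document}
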